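\documentclass{amsart}

\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Ad}{Ad}

\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\begin{document}
\title{On the Hodge-Newton decomposition and lowest weight vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}
The purpose of this paper is to give a short proof of Kottwitz's Hodge-Newton
decomposition \cite{kottwitz03} and of the form of Mazur's inequality that
accompanies it. We obtain both from one estimate, \eqref{key} below, for the
norm of one vector in a representation. The argument is the same for split and
for unramified groups, so we work with unramified groups from the start.

Fix a finite extension $F/\mathbf Q_p$, with ring of integers $\mathfrak o$,
uniformizer $\varpi$ and residue field of order $q$. Let $L$ be the completed
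maximal unramified extension of $F$, with ring of integers $\mathfrak o_L$ and
Frobenius $\sigma$. Consider a connected reductive group $G$ over $\mathfrak o$,
together with a maximal torus, a Borel subgroup and a parabolic subgroup
\[
T \subset B=TU \subset P=MN,
\]
all defined over $\mathfrak o$. Here $U$ and $N$ are the unipotent radicals, and
the Levi factor $M$ contains $T$. Put $K=G(\mathfrak o_L)$ and
$K_M=M(\mathfrak o_L)$.

Let $X_G$ be $X_*(T)$ modulo the coroots of $G$. The Kottwitz homomorphism
$w_G:G(L)\to X_G$ sends $K\eta(\varpi)U(L)$ to the class of $\eta$, and it
commutes with $\sigma$ (see \cite[\S7]{kottwitz97}). In the same way we have
$w_M:M(L)\to X_M$. Put $Y_M=X_M/(1-\sigma)X_M$, and let $\kappa_M:M(L)\to Y_M$
be the homomorphism induced by $w_M$. It is constant on $\sigma$-conjugacy
classes. For $y,y'\in Y_M$, the notation $y\overset{P}\preccurlyeq y'$ means
that $y'-y$ is a sum, possibly empty, of images of coroots of simple roots
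occurring in $N$.

Let $A_P$ be the largest $F$-split central torus of $M$. The natural map
$X_*(A_P)\to Y_M$ identifies $\mathfrak a_P:=X_*(A_P)\otimes\mathbf R$ with
$Y_M\otimes\mathbf R$. An element of $Y_M$ belongs to $Y_M^+$ if every root of
$A_P$ in $N$ is strictly positive on its image in $\mathfrak a_P$.

The affine Deligne-Lusztig set attached to $\mu\in X_*(T)$ and $b\in G(L)$ is
\[
X^G_\mu(b):=\{gK\in G(L)/K : g^{-1}b\sigma(g)\in K\mu(\varpi)K\}.
\]
When $b\in M(L)$, it contains the corresponding subset $X^M_\mu(b)$ of
$M(L)/K_M$.

\begin{thm}\label{main}
Suppose that $\mu\in X_*(T)$ is dominant, that $b\in M(L)$ is basic in $M$, and
that $\kappa_M(b)\in Y_M^+$. Denote the image of $\mu$ in $Y_M$ again by $\mu$.
\begin{enumerate}
\item If $X^G_\mu(b)\neq\emptyset$, then
$\kappa_M(b)\overset{P}\preccurlyeq\mu$.
\item If $\kappa_M(b)=\mu$, then $X^M_\mu(b)=X^G_\mu(b)$.
\end{enumerate}
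\end{thm}

This is Theorem 4.1 of \cite{kottwitz03}. When $T$ is split we have $Y_M=X_M$
and $\kappa_M=w_M$, and the statement becomes Theorem 1.1 of that paper. The
first part is due to Rapoport-Richartz \cite{rapoport-richartz96}. For $GL_n$
the two parts are Mazur's inequality and Katz's decomposition theorem
\cite[Theorems 1.4.1 and 1.6.1]{katz79}. The meaning of basic is recalled in
\S\ref{contraction}.

We prove two lemmas on split groups in \S\ref{sec2}, and the theorem in
\S\ref{sec3}. In \S\ref{sec4} we remove the assumption that $b$ is basic and
compare the proof with the original one.

Some related work should be mentioned. The extensions to non-basic elements in
\cite{viehmann08,mantovan-viehmann10} and the linear analog in
\cite{kottwitz-viehmann12} all follow Kottwitz's argument. Versions at Iwahori
and parahoric level, which require considerably more work, are proved in
\cite{ghkr10,ghn19}.

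Our tools are classical. Katz \cite{katz79} already uses exterior powers and
iterates of Frobenius, and Rapoport-Richartz reduce their inequality to $GL_n$
by means of representations. Reading the Iwasawa decomposition from the norm of
an extreme weight vector is a method of Harish-Chandra \cite{harish-chandra58}.
Detecting the big cell by a matrix coefficient goes back to Chevalley (see
\cite{steinberg68}). The opening reduction in \S\ref{proof} and the automorphism
$\Phi$ are taken from \cite{kottwitz03}. The step that we have not found in the
literature is to apply the norm estimate to all the iterates of Frobenius and
pass to the limit in $N(L)$.

\section{Lowest weight vectors}\label{sec2}
\subsection{Notation}
In this section we work over $\mathfrak o_L$, where $G$ is split, and $\sigma$
plays no role. Put $|a|=q^{-\val(a)}$ for $a\in L$, with $\val(\varpi)=1$. Let
$W$ and $W_M$ be the Weyl groups of $G$ and $M$, let $\Delta_N$ be the set of
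simple roots of $T$ occurring in $N$, and let $\bar B\subset\bar P$ be the
subgroups opposite to $B\subset P$.

We identify characters of $M$, or of $\bar P$, with the elements
$\lambda\in X^*(T)$ that are orthogonal to the coroots of $M$. The definition of
$w_M$ shows that
\begin{equation}\label{val}
\val\lambda(m)=\langle\lambda,w_M(m)\rangle \qquad (m\in M(L)).
\end{equation}
Call such a $\lambda$ \emph{$P$-regular} if
$\langle\lambda,\alpha^\vee\rangle>0$ for all $\alpha\in\Delta_N$. It is then
dominant, and its stabilizer in $W$ is $W_M$.

We will use the Iwasawa decompositions $G(L)=P(L)K=K\bar P(L)$, and the Cartan
decomposition, by which $\eta\mapsto K\eta(\varpi)K$ is a bijection from
$X_*(T)/W$ to $K\backslash G(L)/K$ \cite[4.4.3]{bruhat-tits72}. We will also use
the fact that multiplication $N\times\bar P\to G$ is an open immersion of
$\mathfrak o_L$-schemes \cite[Theorem 4.1.7]{conrad14}.

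\subsection{Review of Weyl modules}\label{weyl}
Let $\lambda$ be a dominant character of $M$, and let $V$ be the dual of the
Weyl module over $\mathfrak o_L$ with highest weight $\lambda$. The following
facts can be found in \cite[II.1.19, II.2.13, II.8.3]{jantzen03}.
\begin{itemize}
\item $V$ is a representation of $G$ on a free $\mathfrak o_L$-module of finite
rank, and is the direct sum of its weight spaces.
\item The weight space for $-\lambda$ has rank one. Every other weight is
obtained by adding positive roots to $-\lambda$.
\item The root subgroup for a root $\alpha$ changes a vector of weight $\chi$ by
a sum of vectors of weights $\chi+i\alpha$ with $i\ge1$.
\end{itemize}
Choose a generator $v$ of the weight space for $-\lambda$, and let
$f:V\to\mathfrak o_L$ be the coefficient of $v$ in the weight decomposition.
Then $f$ is $U$-invariant and $\bar B$ preserves the line through $v$, over any
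$\mathfrak o_L$-algebra. Since $W_M$ fixes $\lambda$, its representatives also
preserve this line. Together with $\bar B(L)$ they generate $\bar P(L)$, so
\begin{equation}\label{line}
\bar p\,v=\lambda(\bar p)^{-1}v \qquad (\bar p\in\bar P(L)).
\end{equation}
Give $V\otimes L$ the maximum norm $\|\cdot\|$ with respect to a basis of $V$
consisting of weight vectors. The group $K$ preserves $V$, so it acts by
isometries.

\subsection{Two estimates}
We keep $\lambda$, $V$, $v$ and $f$ as above.

\begin{lem}\label{norms}
\begin{enumerate}
\item If $\mu$ is dominant and $h\in K\mu(\varpi)K$, then
$\|hx\|\le q^{\langle\lambda,\mu\rangle}\|x\|$ for all $x\in V\otimes L$.
\item If $n\in N(L)$, then $\|nv\|\ge1$. When $\lambda$ is $P$-regular, equality
forces $n\in N(\mathfrak o_L)$.
\end{enumerate}
\end{lem}
\begin{proof}
For the first part we may take $h=\mu(\varpi)$. This element acts on the weight
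space for $\chi$ by $\varpi^{\langle\chi,\mu\rangle}$, and
$\langle\chi,\mu\rangle\ge-\langle\lambda,\mu\rangle$.

For the second part, $f(nv)=1$ gives $\|nv\|\ge1$. Suppose that $\|nv\|=1$ and
that $\lambda$ is $P$-regular. Write $n=k\bar p$ with $k\in K$ and
$\bar p\in\bar P(L)$. By \eqref{line} we have $kv=\lambda(\bar p)nv$. Both $kv$
and $nv$ have norm $1$, so $f(kv)=\lambda(\bar p)$ is a unit.

By the Bruhat decomposition over the residue field, the reduction of $k$ lies in
$U\dot w\bar B$ for some $w\in W$ with representative $\dot w$. Since $f(kv)$ is
a unit, $f(\dot wv)\ne0$. Hence $w\lambda=\lambda$ and $w\in W_M$, and the
reduction of $k$ lies in $U\bar P=N\bar P$. This is an open subscheme of $G$ and
$\mathfrak o_L$ is local, so $k\in N(\mathfrak o_L)\bar P(\mathfrak o_L)$. Thus
$n\in N(\mathfrak o_L)\bar P(L)$, and $N\cap\bar P=1$ gives
$n\in N(\mathfrak o_L)$.
\end{proof}

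\subsection{The Cartan decompositions for $G$ and $M$}
The next lemma will let us pass from a double coset in $G(L)$ to one in $M(L)$.

\begin{lem}\label{cartan}
Let $\lambda$ be $P$-regular and $\mu$ dominant. If
$m\in M(L)\cap K\mu(\varpi)K$ and $\val\lambda(m)=\langle\lambda,\mu\rangle$,
then $m\in K_M\mu(\varpi)K_M$.
\end{lem}
\begin{proof}
We have $m\in K_M\eta(\varpi)K_M$ for some $\eta$ that is dominant for
$B\cap M$. Then $\eta\in W\mu$ and
$\langle\lambda,\eta\rangle=\langle\lambda,\mu\rangle$, which is the maximum of
$\lambda$ on $W\mu$. For $\alpha\in\Delta_N$ it follows that
\[
0\le\langle\lambda,\eta-s_\alpha\eta\rangle
=\langle\lambda,\alpha^\vee\rangle\langle\alpha,\eta\rangle,
\]
so $\langle\alpha,\eta\rangle\ge0$. Therefore $\eta$ is dominant for $B$, and
$\eta=\mu$.
\end{proof}

\section{Mazur's inequality and the Hodge-Newton decomposition}\label{sec3}
\subsection{A lemma about contraction}\label{contraction}
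Recall from \cite[\S\S4--5]{kottwitz85} the slope homomorphism $\nu_b$ of
$b\in M(L)$. It is the rational cocharacter of $M$ over $L$ such that, for every
representation $(\rho,E)$ of $M$ over $F$, the weight decomposition for
$\rho\circ\nu_b$ is the slope decomposition of $(E\otimes L,\rho(b)\sigma)$. The
element $b$ is \emph{basic} if $\nu_b$ is central in $M$. In that case $\nu_b$
is defined over $F$, and so lies in $\mathfrak a_P$.

For $n\in N(L)$ put $\Phi(n)=b\sigma(n)b^{-1}$.

\begin{lem}\label{contract}
If $b$ is basic and $\kappa_M(b)\in Y_M^+$, there is an integer $s\ge1$ such
that $\Phi^{sj}(n)\to1$ as $j\to\infty$, for every $n\in N(L)$.
\end{lem}
\begin{proof}
Taking for $\rho$ an $F$-rational character $\lambda$ of $M$, we find that
$\langle\lambda,\nu_b\rangle=\val\lambda(b)=\langle\lambda,\kappa_M(b)\rangle$.
Hence $\nu_b$ is the image of $\kappa_M(b)$ in $\mathfrak a_P$. Taking
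$E=\Lie N$, we conclude that all slopes of $\varphi:=\Ad(b)\sigma$ on
$\Lie N(L)$ are strictly positive.

By the Dieudonn\'e-Manin classification \cite[\S3]{kottwitz85}, some power
$\varphi^s$ multiplies each vector of a suitable basis by a strictly positive
power of $\varpi$. So $\varphi^{sj}X\to0$ for all $X$. Finally,
$\exp:\Lie N\to N$ is an $M$-equivariant isomorphism of varieties over $F$, and
therefore $\Phi^{sj}(\exp X)=\exp(\varphi^{sj}X)\to1$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{proof}
Take a point of $X^G_\mu(b)$, and write it as $mnK$ with $m\in M(L)$ and
$n\in N(L)$. Translating by $m^{-1}$ replaces $b$ by $m^{-1}b\sigma(m)$, which
affects neither the hypotheses nor the conclusions. So we may assume that $m=1$,
and then
\[
h:=n^{-1}b\sigma(n)\in K\mu(\varpi)K.
\]
For $r\ge1$ put $b_r=b\sigma(b)\cdots\sigma^{r-1}(b)$. Then
\begin{equation}\label{iterate}
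h\sigma(h)\cdots\sigma^{r-1}(h)=n^{-1}b_r\sigma^r(n)=n^{-1}\Phi^r(n)\,b_r.
\end{equation}

Let $\lambda$ be any $\sigma$-invariant dominant character of $M$, and apply
\eqref{iterate} to the vector $v$ of \S\ref{weyl}. On the left, $\sigma^i(h)$
lies in the double coset of the dominant coweight $\sigma^i\mu$, and
$\langle\lambda,\sigma^i\mu\rangle=\langle\lambda,\mu\rangle$. By Lemma
\ref{norms}(1) the resulting vector has norm at most
$q^{r\langle\lambda,\mu\rangle}$. On the right, \eqref{val} and \eqref{line}
show that $b_r$ multiplies $v$ by a scalar of absolute value
$q^{r\langle\lambda,\kappa_M(b)\rangle}$. Taking the lower bound from Lemma
\ref{norms}(2), we obtain
\begin{equation}\label{key}
1\le\|n^{-1}\Phi^r(n)\,v\|\le q^{\,r\langle\lambda,\,\mu-\kappa_M(b)\rangle}
\qquad(r\ge1).
\end{equation}

It remains to choose $\lambda$. For each $\sigma$-orbit $O$ in $\Delta_N$,
consider the sum of the fundamental weights attached to $O$, taken in the
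rational span of the roots. Let $\lambda_O\in X^*(T)$ be a positive multiple of
this sum. It is a $\sigma$-invariant dominant character of $M$, strictly
positive on $\alpha^\vee$ for $\alpha\in O$ and zero on the other simple
coroots.

We now prove the first part of the theorem. Since $w_G(b)=w_G(h)$ is the class
of $\mu$, the element $\mu-w_M(b)$ of $X_M$ is an integral combination of the
$\alpha^\vee$ with $\alpha\in\Delta_N$. Thus in $Y_M$ we have
\[
\mu-\kappa_M(b)=\sum_O c_O\,\alpha_O^\vee,\qquad c_O\in\mathbf Z,
\]
where $\alpha_O$ is any element of $O$. Taking $\lambda=\lambda_O$ in
\eqref{key} gives $c_O\ge0$, as required.

For the second part take $\lambda=\sum_O\lambda_O$, which is $P$-regular. Since
$\kappa_M(b)=\mu$, \eqref{key} says that $\|n^{-1}\Phi^r(n)v\|=1$ for all $r$.
Put $r=sj$ and let $j\to\infty$. Lemma \ref{contract} gives $\|n^{-1}v\|=1$, and
so $n\in N(\mathfrak o_L)$ by Lemma \ref{norms}(2). Our point $nK$ is therefore
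the base point $K$, and $b=nh\sigma(n)^{-1}$ lies in $K\mu(\varpi)K$. As
$\val\lambda(b)=\langle\lambda,\mu\rangle$, Lemma \ref{cartan} shows that
$b\in K_M\mu(\varpi)K_M$. This says that the base point belongs to $X^M_\mu(b)$.
\qed

\section{Complements}\label{sec4}
\subsection{Non-basic elements}
The assumptions that $b$ is basic and that $\kappa_M(b)\in Y_M^+$ were used only
to show, in Lemma \ref{contract}, that the slopes on $\Lie N(L)$ are strictly
positive. This positivity is unaffected by $\sigma$-conjugation in $M(L)$, and
it was not needed for the first part of the theorem. So we have also proved the
following statement, which contains the $p$-adic form of
\cite[Theorem 1]{viehmann08} (see also \cite{mantovan-viehmann10}).

\begin{thm}
Let $\mu\in X_*(T)$ be dominant and let $b\in M(L)$ be arbitrary.
\begin{enumerate}
\item If $X^G_\mu(b)\neq\emptyset$, then
$\kappa_M(b)\overset{P}\preccurlyeq\mu$.
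\item If $\kappa_M(b)=\mu$ and all slopes of $\Ad(b)\sigma$ on $\Lie N(L)$ are
strictly positive, then $X^M_\mu(b)=X^G_\mu(b)$.
\end{enumerate}
\end{thm}

\subsection{Comparison with \cite{kottwitz03}}
The original proof reaches the integrality of $n$ in two stages. The first stage
shows that $n^{-1}\Phi(n)$ is integral. It uses the inequality of Bruhat-Tits
\cite[4.4.4]{bruhat-tits72}, the positivity property of the retractions attached
to all Borel subgroups containing $T$, and a criterion for membership in
$K\cdot M(L)$ (Lemma 2.1 there). That criterion is argued by induction along a
gallery; an error in the argument is pointed out in \cite{kottwitz-viehmann12},
where a more general criterion is proved. The second stage passes from
$n^{-1}\Phi(n)$ to $n$, by inverting $1-\Phi$ on the abelian quotients of a
filtration of $N$ and making another induction (Lemmas 3.1 and 3.2 there).
Unramified groups need one more lemma, to lift an equality from $Y_M$ to $X_M$
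(Lemma 4.2 there).

In the proof above, Lemma \ref{norms} takes the place of the Bruhat-Tits
inequality and of the whole theory of retractions. Since \eqref{key} holds for
every $r$, a limit yields the integrality of $n$ directly, with no filtration
and no induction. Since $\lambda$ is $\sigma$-invariant, no lifting to $X_M$ is
needed. Two small steps have counterparts in \cite{kottwitz03}, and both were
reproved here: Lemma \ref{cartan} corresponds to the last assertion of Lemma 2.2
there, and the linear part of Lemma \ref{contract} to Lemma 3.1(1) there.

\end{document}
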